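# On the existence of JSJ decompositions of pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a countably based pro-$p$ group has a JSJ tree over every family of subgroups closed under conjugation and taking subgroups. All pro-$p$ groups have JSJ trees over a subgroup-closed class if and only if the class is closed under quotients and inverse limits. In particular, some pro-$p$ group of weight $\aleph_1$ has no JSJ tree over finite groups. We also show that the action on a suitable JSJ tree extends to any extension by a finite group with normal Sylow $p$-subgroup, and that no other finite group has this property.

## 1 Introduction

Bass–Serre theory describes the splittings of a group by its actions on trees, and JSJ theory looks for one tree that accounts for all splittings over a given family of subgroups. Guirardel and Levitt [GL] defined a JSJ tree as a universally elliptic tree that dominates all the others, and proved that finitely presented groups have JSJ trees over every family.

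The theory of pro-$p$ groups acting on pro-$p$ trees is due to Gildenhuys, Melnikov, Ribes and Zalesskii (see [RZ, R]). Recently Zalesskii carried the JSJ theory over to this setting. His existence theorem [Z, Theorem 1.1] states that a pro-$p$ group $G$ has a JSJ tree over $\mathcal E$ if the family $\mathcal E$ is *continuous* and $G$ is finitely generated or $\mathcal E$-accessible.

Continuity is a serious restriction. For instance, the finite subgroups of the 2-generated group $\mathbb F_p\wr\mathbb Z_p$ do not form a continuous family. The objective of this paper is to decide when continuity can be removed, and to construct JSJ trees that respect finite groups of symmetries.

**Theorem 1.1.** *Let $G$ be a pro-$p$ group, $\mathcal E$ a non-empty family of subgroups closed under conjugation and taking subgroups, and $\mathcal K$ any set of subgroups. Suppose that $G$ is countably based or that $\mathcal E$ is continuous.*

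*Let $\Lambda$ be a profinite group that contains $G$ as an open normal subgroup and leaves $\mathcal E$ and $\mathcal K$ invariant up to $G$-conjugacy (for example $\Lambda=G$). If $\Lambda/G$ has a normal Sylow $p$-subgroup, then $G$ has a JSJ $(\mathcal E,\mathcal K)$-tree on which the action extends to $\Lambda$. If $\mathcal E$ is continuous, this tree can be chosen with compact set of edges.*

Thus a countably based group, and in particular a finitely generated one, needs no continuity assumption. Actions of finite extensions were constructed earlier, for pro-$p$ groups $\Lambda$, in the following cases: $G$ free [Za]; $G$ a finitely generated free product [WZ]; $G$ finitely generated with invariant vertex stabilizers [AZ]; and $G$ an $\mathcal E$-accessible group [Z, Theorem 6.8].

One would like JSJ trees to exist for all groups and all families. This is false, and we determine exactly the classes of edge groups for which it is true.

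**Theorem 1.2.** *Let $\mathfrak X$ be a non-empty class of pro-$p$ groups closed under isomorphisms and taking subgroups. The following are equivalent:*

1. *every pro-$p$ group has a JSJ tree over its subgroups belonging to $\mathfrak X$;*
2. *$\mathfrak X$ is closed under quotients and inverse limits.*

*Moreover, suppose there is a countably based group $L\notin\mathfrak X$ each of whose finite quotients is a quotient of a group in $\mathfrak X$. Then (1) fails for a group of weight $\aleph_1$.*

So JSJ trees over procyclic groups, abelian groups, or groups of order at most $p^n$ always exist. Over finite, virtually cyclic, finitely generated abelian, nilpotent, soluble or $p$-adic analytic groups, and over $\{1,\mathbb Z_p\}$, they exist for all groups of countable weight but not for all groups of weight $\aleph_1$. No set-theoretic assumption is involved.

The condition on $\Lambda/G$ is also exact. This contrasts with abstract free groups of finite rank, where every finite group of outer automorphisms is realized on a graph [C].

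**Theorem 1.3.** *Let $Q$ be a finite group whose Sylow $p$-subgroups are not normal. Then $Q$ acts on a free pro-$p$ group $G$ of finite rank in such a way that the action of $G$ on a JSJ tree over the trivial group never extends to $G\rtimes Q$.*

Our results concern trees. We do not claim that they have finitely many orbits or come from graphs of groups.

We now describe the content of each section. Section 2 fixes the terminology. In Section 3 we study products of trees, which were used in abstract JSJ theory by Fujiwara and Papasoglu [FP]. We show that our products are cohomologically one-dimensional, using May's approach to Smith theory [M2]. In Section 4 we turn such a product into a tree by lifting cocycles. This adapts the usual proof that groups of cohomological dimension one are projective (compare the relative theory in [HZ]), and uses Moore's argument that simplicial groups are Kan complexes. Theorem 1.1 is proved in Section 5. Section 6 contains the examples that prove Theorems 1.2 and 1.3.

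**Conventions.** Subgroups are closed, and maps and actions are continuous. A tree is a non-empty pro-$p$ tree. The weight of an infinite pro-$p$ group is the number of its open normal subgroups. Homology and cohomology have coefficients in $\mathbb F_p$ unless others are shown. We write $C(Y,D)$ for the locally constant maps $Y\to D$ and $C_c(Y,D)$ for those of compact support, omitting $D$ when $D=\mathbb F_p$.

## 2 Preliminaries

### 2.1 Trees

By Pontryagin duality, a profinite graph $T$ with vertex set $V$ and edge set $E$ is a pro-$p$ tree if and only if the sequence
$$0\longrightarrow\mathbb F_p\longrightarrow C(V)\xrightarrow{\ d\ }C_c(E)\longrightarrow0,\qquad df(e)=f(d_1e)-f(d_0e),\tag{1}$$
is exact. We use the following standard facts [RZ, R].

* An inverse limit of trees is a tree.
* If a pro-$p$ group $K$ acts on a tree $T$, then $T^K$ is empty or a subtree. It is non-empty if $K$ is finite.
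* Let $F=F(Z)$ be the free pro-$p$ group on a profinite space $Z$. Its Cayley graph, with vertex set $F$ and an edge $(f,z)$ from $f$ to $fz$ for each $(f,z)\in F\times Z$, is a tree.

### 2.2 $G$-trees

If a profinite group $G$ acts on $Z$, then $F\rtimes G$ acts on this Cayley graph by $fg\cdot f'=f\,{}^g\!f'$ and $fg\cdot(f',z)=(f\,{}^g\!f',gz)$. So a homomorphic section $\theta:G\to F\rtimes G$ makes it a $G$-tree, which we denote by $T(\theta)$. Its edge set is compact, and each edge stabilizer fixes a point of $Z$.

**Lemma 2.1.** *Let a profinite group $K$ act on a profinite space $Y$.*

1. *Let $D$ be a discrete $K$-set, $y\in Y$ and $\delta\in D^{K_y}$. There is an equivariant map $O\to D$ sending $y$ to $\delta$, where $O$ is an invariant clopen neighbourhood of $y$.*
2. *Let $Y'\subseteq Y$ be open and invariant, and let $D^*$ be a complex of discrete $K$-modules. If $H^n((D^*)^{K_y})=0$ for all $y\in Y'$, then $H^n(C_c(Y',D^*)^K)=0$.*

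*Proof.* (1) The space $Y$ is an inverse limit of finite $K$-sets. In one of them the stabilizer of the image of $y$ lies in the open subgroup $K_\delta$.

(2) By (1), an invariant cocycle is the coboundary of an equivariant map on some invariant clopen neighbourhood of each point of its support. Partition the support into finitely many invariant clopen subsets of such neighbourhoods and patch. ∎

### 2.3 $(\mathcal E,\mathcal K)$-trees

Let $G$ be a pro-$p$ group. Its subgroups form the profinite space $\mathrm{Sub}(G)=\varprojlim\mathrm{Sub}(G/U)$, where $U$ runs over the open normal subgroups. The subgroups having a fixed point in a given profinite $G$-space form a closed subset.

A *family* is a non-empty set of subgroups closed under conjugation and taking subgroups. It is *continuous* if it can be indexed as $\{G_x\}$ by a profinite space so that $\{x\mid G_x\le U\}$ is open for every open subgroup $U$. This is equivalent to being closed in $\mathrm{Sub}(G)$. Indeed, a closed family can be indexed by itself. Conversely, if $G_{x_\alpha}\to K$ and $x$ is a cluster point of the $x_\alpha$, then $K\le G_x$, so $K$ belongs to the family.

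A subgroup is *elliptic* in a tree if it fixes a vertex. An *$(\mathcal E,\mathcal K)$-tree* is a $G$-tree with edge stabilizers in $\mathcal E$ in which all members of $\mathcal K$ are elliptic. A subgroup is *universally elliptic* if it is elliptic in every $(\mathcal E,\mathcal K)$-tree, and an $(\mathcal E,\mathcal K)$-tree is *universally elliptic* if its edge stabilizers are. A tree $T$ *dominates* $T'$ if every subgroup elliptic in $T$ is elliptic in $T'$. A *JSJ tree* is a universally elliptic $(\mathcal E,\mathcal K)$-tree that dominates every other such tree.

**Lemma 2.2.** *Suppose $K\le G$ is not elliptic in a $G$-tree $T$. Then $T$ dominates a $G$-tree $T'$ with compact edge set in which $K$ is not elliptic and whose edge stabilizers are edge stabilizers of $T$.*

*Proof.* Choose a finite quotient $G$-set $W$ of $V(T)$ in which $K$ has no fixed point. Let $E'$ be the set of edges whose endpoints have different images in $W$. It is invariant and clopen in $T$.

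The functions $f\in C(V(T))$ with $df$ supported in $E'$ form an invariant subalgebra containing $C(W)$. This subalgebra equals $C(V')$ for a quotient $V'$ of $V(T)$ that maps onto $W$. The graph $T'=V'\sqcup E'$ satisfies (1) and has the required properties. ∎

## 3 Products of pro-$p$ trees

In Sections 3–5, $G$ is an open normal pro-$p$ subgroup of a profinite group $\Lambda$, and $\Lambda_0/G$ is a normal Sylow $p$-subgroup of $\Lambda/G$. Thus $\Lambda_0$ is a normal pro-$p$ subgroup of finite index prime to $p$.

A *complex* is a simplicial profinite space $X=(X_n)$, with face maps $\partial_i$. An edge $x\in X_1$ goes from $d_0x=\partial_1x$ to $d_1x=\partial_0x$. We write $N^*(X)$ for the normalized continuous cochains. If $K$ acts on $X$, then $N^*(X)^K$ computes $H^*(X/K)$.

We regard a profinite graph $T$ as a complex with $T_0=V(T)$, $T_1=T$, and only degenerate simplices in higher dimensions. Then $N^*(T)$ is $C(V)\to C_c(E)$.

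A set of trees is *mutually elliptic* if every edge stabilizer of each of them is elliptic in all of them.

**Lemma 3.1.** *Let $T_1,\dots,T_r$ be mutually elliptic $K$-trees and $X=T_1\times\dots\times T_r$. Then $X$ is acyclic and $H^n(X/K)=0$ for $n\ge2$. If $K$ fixes a vertex of $X$, then $X/K$ is acyclic.*

*Proof.* Put $X'=T_2\times\dots\times T_r$. The Eilenberg–Zilber maps and homotopies [M1, §29] are natural, so $N^*(X)$ is equivariantly homotopy equivalent to $N^*(T_1)\otimes N^*(X')$. By induction $X$ is acyclic.

If $K$ fixes a vertex $v$, an invariant 1-cocycle equals $df$ for a unique $f$ with $f(v)=0$, and this $f$ is invariant. So $H^1(X/K)=0$ in this case.

We prove the vanishing for $n\ge 2$ by induction on $r$, for all groups $K$ at once; the case $r=0$ is trivial. The sequence
$$0\to C_c(E(T_1),N^{*-1}(X'))\to N^*(T_1)\otimes N^*(X')\to C(V(T_1),N^*(X'))\to0$$
splits equivariantly in each degree. By induction, $H^n(X'/K_v)=0$ for every vertex $v$ of $T_1$. Also $H^{n-1}(X'/K_e)=0$ for every edge $e$ of $T_1$, because $K_e$ fixes a vertex of $X'$. Now take invariants and apply Lemma 2.1(2). ∎

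A *coefficient system* for a finite $p$-group $P$ is a contravariant functor $B$ from finite $P$-sets to finite-dimensional $\mathbb F_p$-spaces that takes disjoint unions to direct sums. Let $P=\Lambda_0/U$. For a profinite $\Lambda_0$-space $Y$ put $B(Y)=\varinjlim B(Y')$, where $Y'$ runs over the finite quotient $P$-sets of $Y/U$.

The Bredon cohomology $H^*(X;B)$ of a $\Lambda_0$-complex $X$ is the cohomology of $B(X_\bullet)$. It has long exact sequences in $B$, and it takes inverse limits in $X$ to direct limits.

**Lemma 3.2** (cf. [M2])**.** *Let $X$ be an inverse limit of finite $\Lambda_0$-complexes of bounded dimension, and suppose $H^n(X/U)=0$ for all $n\ge2$. Then $H^n(X;B)=0$ for all $n\ge2$ and all coefficient systems $B$ for $P=\Lambda_0/U$.*

*Proof.* For a transitive $P$-set $O$, let $B_O$ be the system with value $\mathbb F_p$ on $P$-sets isomorphic to $O$, isomorphisms acting as the identity, and value $0$ on the other transitive $P$-sets. Since $\mathrm{Aut}(O)$ is a $p$-group, every system has a finite filtration with quotients of this form.

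Let $R$ be the system assigning to a finite $P$-set the space of all $\mathbb F_p$-valued functions on it. Then $H^n(X;R)=H^n(X/U)$. Summing a function over each orbit isomorphic to $O$ defines an epimorphism $R\to B_O$. It is natural because a non-bijective map of transitive $P$-sets has fibres of size divisible by $p$.

The assertion holds for large $n$ by the bound on dimensions. Suppose $n\ge2$ and it holds for $n+1$. Then $H^n(X;R)\to H^n(X;B_O)$ is onto, so $H^n(X;B_O)=0$ for every $O$. Hence it holds for $n$. ∎

For a $G$-tree $T$ and $\lambda\in\Lambda$, the *twist* $T^\lambda$ is $T$ with $g$ acting as $\lambda g\lambda^{-1}$. For a set $\mathcal T$ of $G$-trees, $\mathcal T^\Lambda$ denotes the set of all their twists.

**Proposition 3.3.** *Let $\mathcal T$ be a non-empty set of $G$-trees such that $\mathcal T^\Lambda$ is mutually elliptic. Let $Y$ be a profinite $\Lambda$-space, possibly empty, such that each $G_y$ is elliptic in all members of $\mathcal T^\Lambda$. Then there is a $\Lambda$-complex $X$ with $Y\subseteq X_0$ such that:*

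* *(a) a subgroup of $G$ fixes a vertex of $X$ if and only if it is elliptic in all members of $\mathcal T^\Lambda$;*
* *(b) for a non-degenerate edge $x$, the group $G_x$ fixes an edge of a member of $\mathcal T^\Lambda$ or a point of $Y$;*
* *(c) $X$ is acyclic, and $H^2(X;B)=0$ for every open normal subgroup $U$ of $\Lambda$ contained in $G$ and every coefficient system $B$ for $\Lambda_0/U$.*

*Proof.* Put $X'=\prod_{T\in\mathcal T}\mathrm{Map}_G(\Lambda,T)$, where $\Lambda$ acts by right translation of the argument. As a $G$-complex, $\mathrm{Map}_G(\Lambda,T)$ is the product of the twists $T^\lambda$ over a transversal of $G$ in $\Lambda$.

Let $X$ be the simplicial join $X'*Y$. It is obtained from $X'$ by attaching, for each $y\in Y$, a cone on $X'$ with apex $y$. Properties (a) and (b) are immediate.

For (c) we may assume that $\mathcal T$ is finite, since $X$ is the inverse limit of the complexes built from finite subsets of $\mathcal T$. A profinite $G$-graph is an inverse limit of finite $G$-graphs, so $X$ is now an inverse limit of finite $\Lambda$-complexes of bounded dimension.

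The kernel of $N^*(X)\to N^*(X')$ is $C(Y,\widetilde N^{*-1}(X'))$, where $\widetilde N^*$ is the augmented cochain complex. For $K\le G$, each $X'/K_y$ is acyclic by Lemma 3.1. So Lemma 2.1(2) gives $H^*(X/K)\cong H^*(X'/K)$. Taking $K=1$ shows that $X$ is acyclic. Taking $K=U$ and applying Lemmas 3.1 and 3.2 gives the rest. ∎

## 4 Lifting cocycles

Let $\Lambda$ act on a pro-$p$ group $F$. A *cocycle* on a $\Lambda$-complex $X$ is an equivariant map $c:X_1\to F$ such that
$$c(\partial_1\tau)=c(\partial_2\tau)\,c(\partial_0\tau)\qquad(\tau\in X_2).$$
It is trivial on degenerate edges. We write $F^K$ for the subgroup fixed by $K$.

**Lemma 4.1.** *Let $X$ satisfy Proposition 3.3(c). Let $\phi:F\to L$ be an equivariant homomorphism of pro-$p$ groups, where $\Lambda$ acts on $F$ through a finite quotient. If $c:X_1\to L$ is a cocycle with $c(x)\in\phi(F^{\Lambda_x})$ for all $x$, then $c$ lifts to a cocycle with values in $F$.*

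*Proof.* Let $U\le G$ be open and normal in $\Lambda$ and act trivially on $F$. For an invariant normal subgroup $M$ of $F$, call a map $a:X_1\to F/M$ *admissible* if $a(x)\in F^{\Lambda_x}M/M$ for all $x$.

Consider the pairs $(M,c_M)$, where $M\le\ker\phi$ and $c_M:X_1\to F/M$ is an admissible cocycle lifting $c$. By compactness, admissibility survives inverse limits along chains. So Zorn's lemma gives a pair that cannot be lifted further. We show that $M=1$.

Suppose not. Choose an invariant open normal subgroup $W_0$ of $F$ not containing $M$, and put
$$W=M^p[M,F\rtimes\Lambda_0]W_0,\qquad M'=M\cap W,\qquad A=M/M'.$$
Since $F\rtimes\Lambda_0$ is pro-$p$, the group $A$ is non-trivial. It is finite, elementary abelian, and centralized by $F$ and $\Lambda_0$.

*Step 1: $c_M$ lifts to an equivariant admissible map $a:X_1\to F/M'$.* There are only finitely many subgroups of the form $F^K$, and $(F^K\cap W)M/M$ is open in $F^KM/M$. So there is an invariant open normal subgroup $R$ of $F/M$ with
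$$R\cap(F^KM/M)\subseteq(F^K\cap W)M/M\quad\text{for all }K\le\Lambda.$$
In particular $R\le WM/M$. Let $s:WM/M\to W/M'$ be the inverse of the natural isomorphism.

Fix $x\in X_1$ and lift $c_M(x)$ to an element of $F^{\Lambda_x}$. By Lemma 2.1(1) this element is the value at $x$ of an equivariant map $f:O\to F$, where $O$ is an invariant clopen neighbourhood of $x$. The map $u(y)=f(y)^{-1}c_M(y)\in F/M$ is equivariant and admissible on $O$, and $u(x)=1$. Shrink $O$ so that $u(O)\subseteq R$. Then $y\mapsto f(y)s(u(y))$ is an equivariant admissible lift of $c_M$ on $O$. We obtain $a$ by patching over a finite invariant clopen partition of $X_1$.

*Step 2: $a$ can be corrected to a cocycle.* For $K\le\Lambda$ put $A(K)=M^KM'/M'$. For a finite $\Lambda_0/U$-set $Y$, let $B(Y)$ be the space of invariant maps $\beta:Y\to A$ with $\beta(y)\in A((\Lambda_0)_y)$ for all $y$. This is a coefficient system. By compactness, the same description of $B(Y)$ holds for profinite $Y$, with $\beta$ continuous.

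The map
$$\omega(\tau)=a(\partial_2\tau)\,a(\partial_0\tau)\,a(\partial_1\tau)^{-1}$$
is a $\Lambda$-equivariant 2-cocycle with values in the central subgroup $A$. The value $\omega(\tau)$ is represented by an element of $F^{\Lambda_\tau}$. That element lies in $M$, so $\omega(\tau)\in A(\Lambda_\tau)$. Thus $\omega\in B(X_2)$, and by (c) we have $\omega=d\beta$ with $\beta\in B(X_1)$.

Averaging over $\Lambda/\Lambda_0$, we may assume that $\beta$ is $\Lambda$-equivariant. Then $\beta(x)$ is a $\Lambda_x$-fixed element of the image of the pro-$p$ group $M^{\Lambda_x\cap\Lambda_0}$. The group $\Lambda_x$ acts on this pro-$p$ group through a finite $p'$-group, so fixed elements lift. Hence $\beta(x)\in A(\Lambda_x)$.

Therefore $a\beta^{-1}:X_1\to F/M'$ is an admissible cocycle lifting $c_M$, a contradiction. ∎

The next lemma is Moore's argument (cf. [M1, Theorem 17.1]) applied to a cube. For finite $\Lambda$-sets $Z_i$ and a finite set $J$ of indices, put $F_J=F(\prod_{j\in J}Z_j)$. Thus $F_\emptyset\cong\mathbb Z_p$, and there are projections $F_J\to F_{J'}$ for $J'\subseteq J$.

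**Lemma 4.2.** *Suppose $K\le\Lambda$ fixes a point of $Z_j$ for each $j\in J$. Then every $K$-fixed element of $\varprojlim_{J'\subsetneq J}F_{J'}$ is the image of an element of $F_J^K$.*

*Proof.* Let $J=\{1,\dots,n\}$ and choose $K$-fixed points $z_j\in Z_j$. Replacing the $j$-th coordinate by $z_j$ defines commuting idempotent $K$-equivariant endomorphisms $\pi_j$ of $F_J$, and identifies $F_{J\setminus\{j\}}$ with $\pi_jF_J$.

A fixed element of the limit gives elements $h_j\in(\pi_jF_J)^K$ with $\pi_ih_j=\pi_jh_i$. Put $g_0=1$ and $g_k=g_{k-1}\,\pi_k(g_{k-1})^{-1}h_k$. Then $\pi_kg_k=h_k$. For $i<k$ we get inductively $\pi_ig_k=h_i\,\pi_k(h_i)^{-1}\pi_i(h_k)=h_i$. So $g_n$ is the required element. ∎

**Proposition 4.3.** *Let $\mathcal T$ and $Y$ be as in Proposition 3.3. Let $\mathcal E$ be a $\Lambda$-invariant continuous family of subgroups of $G$ containing the edge stabilizers of the members of $\mathcal T$ and the groups $G_y$. Then there is a $\Lambda$-tree $S$ such that:*

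1. *$E(S)$ is compact and $G_e\in\mathcal E$ for all $e\in E(S)$;*
2. *a subgroup of $G$ is elliptic in $S$ if and only if it is elliptic in all members of $\mathcal T^\Lambda$;*
3. *there is a $\Lambda$-map $Y\to V(S)$.*

*Proof.* Take $X$ from Proposition 3.3. The set $\mathcal E'=\{K\le\Lambda\mid K\cap G\in\mathcal E\}$ is closed under conjugation and taking subgroups. It is closed in $\mathrm{Sub}(\Lambda)$ because $G$ is open. By (b) it contains $\Lambda_x$ for every non-degenerate edge $x$.

For an open normal subgroup $U$ of $\Lambda$, let $O_U$ be the disjoint union of the finitely many sets $\Lambda/KU$ with $K\in\mathcal E'$. Let $I$ be the set of pairs $i=(U,W)$, where $W$ is a finite quotient $\Lambda$-set of $X_0$. Put
$$Z_i=O_U\times W\times W,\qquad Z=\prod_{i\in I}Z_i,\qquad F=F(Z)=\varprojlim_JF_J .$$
For every $U$, a point stabilizer of $Z$ lies in $K_UU$ for some $K_U\in\mathcal E'$. It therefore lies in a cluster point of the $K_U$, and so belongs to $\mathcal E'$. Note also that the stabilizer of a non-degenerate edge of $X$ fixes a point of each $Z_i$.

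We construct compatible cocycles $c_J:X_1\to F_J$ by induction on $|J|$. Put $c_\emptyset=1$.

Let $J=\{i\}$ with $i=(U,W)$, and write $\bar v$ for the image in $W$ of $v\in X_0$. Define a homomorphism $\mu_i:F_{\{i\}}\to\mathbb F_p[W]$ by $(o,u,w)\mapsto w-u$. Consider the cocycle
$$X_1\to F_\emptyset\times\mathbb F_p[W],\qquad x\mapsto(1,\ \overline{d_1x}-\overline{d_0x}).$$
Its value on a non-degenerate edge $x$ is the image of the $\Lambda_x$-fixed element
$$(o,\overline{d_0x},\overline{d_1x})\,(o,\overline{d_0x},\overline{d_0x})^{-1}\in F_{\{i\}},$$
where $o\in O_U$ is fixed by $\Lambda_x$. By Lemma 4.1 it lifts to a cocycle $c_{\{i\}}$.

For $|J|\ge2$, the cocycles already constructed give a cocycle with values in $\varprojlim_{J'\subsetneq J}F_{J'}$. By Lemmas 4.2 and 4.1 it lifts to a cocycle $c_J$. In the limit we obtain a cocycle $c:X_1\to F$.

Fix $v_0\in X_0$. Since $X$ is acyclic, there is a unique map $b:X_0\to F$ with
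$$b(v_0)=1,\qquad c(x)=b(d_0x)^{-1}b(d_1x).$$
Indeed, for a finite quotient of $F$ this follows by induction along a central series with factors $\mathbb F_p$, and uniqueness allows passage to the limit. Uniqueness also gives $b(gv)=b(gv_0)\,{}^gb(v)$ for $g\in\Lambda$. Hence $\theta(g)=b(gv_0)g$ is a homomorphic section $\Lambda\to F\rtimes\Lambda$.

Put $S=T(\theta)$. Then (1) holds, and $b:X_0\to V(S)$ is equivariant. This gives (3) and, by (a), the "if" part of (2).

Conversely, let $K\le G$ fix a vertex of $S$, and let $i=(U,W)$. Regarding $\mu_i$ as a map on $F$, we have $\mu_ib(v)=\bar v-\bar v_0$. It follows that $f\mapsto\mu_i(f)+\bar v_0$ is an equivariant map $V(S)\to\mathbb F_p[W]$, and its values have coefficient sum $1$. So $K$ fixes an element with coefficient sum $1$. As $K$ is pro-$p$, it fixes a point of $W$. This holds for all $W$, so $K$ fixes a point of $X_0$, and (a) completes the proof. ∎

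## 5 JSJ splittings

*Proof of Theorem 1.1.* Let $\mathcal E_{ell}$ be the family of universally elliptic members of $\mathcal E$. Let $\mathcal V$ be the family of subgroups that are elliptic in every universally elliptic $(\mathcal E,\mathcal K)$-tree. Twisting permutes the $(\mathcal E,\mathcal K)$-trees, so both families are $\Lambda$-invariant. Since $\mathcal K\subseteq\mathcal V$, it suffices to find a $\Lambda$-tree in which the edge stabilizers of $G$ belong to $\mathcal E_{ell}$ and the elliptic subgroups of $G$ are exactly the members of $\mathcal V$.

By Lemma 2.2 there is a non-empty set $\mathcal T$ of universally elliptic $(\mathcal E,\mathcal K)$-trees with compact edge sets such that $\mathcal V$ is the set of subgroups elliptic in all members of $\mathcal T$. The trees of $\mathcal T^\Lambda$ are universally elliptic, hence mutually elliptic.

*Case 1: $\mathcal E$ is continuous.* Then $\mathcal E_{ell}$ is an intersection of closed subsets of $\mathrm{Sub}(G)$, so it is continuous. Apply Proposition 4.3 to $\mathcal T$, $Y=\emptyset$ and $\mathcal E_{ell}$.

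*Case 2: $G$ is countably based.* The space $\mathrm{Sub}(G)$ is second countable, and the subgroups not elliptic in a given tree form an open set. So we may assume that $\mathcal T=\{T_1,T_2,\dots\}$ is countable. Let $\mathcal E_n$ consist of the trivial group and the subgroups of $G$ that fix an edge in a twist of one of $T_1,\dots,T_n$. By compactness of the edge sets, $\mathcal E_n$ is a continuous family. It is $\Lambda$-invariant and contained in $\mathcal E_{ell}$.

We construct morphisms of $\Lambda$-trees $S_0\leftarrow S_1\leftarrow\cdots$, starting from a point, such that:

* $E(S_n)$ is compact and $G_e\in\mathcal E_n$ for each of its edges $e$;
* a subgroup of $G$ is elliptic in $S_n$ if and only if it is elliptic in all twists of $T_1,\dots,T_n$.

Given $S_{n-1}$, apply Proposition 4.3 to $\{T_n\}$, $Y=E(S_{n-1})$ and $\mathcal E_n$. This is possible because the groups $G_y$ are universally elliptic. We get a $\Lambda$-tree $R$ and a $\Lambda$-map $\varphi:E(S_{n-1})\to V(R)$. As in the standard refinement of [GL, Z], we blow up each vertex into a copy of $R$. That is, we put
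$$S_n=\bigl(V(S_{n-1})\times R\bigr)\sqcup E(S_{n-1}),$$
where an edge $e\in E(S_{n-1})$ now goes from $(d_0e,\varphi(e))$ to $(d_1e,\varphi(e))$.

The graph $S_n$ is a tree. Indeed, the coboundary map
$$C(V(S_{n-1})\times V(R))\to C(V(S_{n-1})\times E(R))$$
is onto with kernel $C(V(S_{n-1}))$. This kernel maps onto $C(E(S_{n-1}))$ with kernel $\mathbb F_p$, so (1) is exact. The two required properties hold by construction, and collapsing the copies of $R$ gives the morphism $S_n\to S_{n-1}$.

Put $S=\varprojlim S_n$. An edge $e$ of $S$ maps to an edge of some $S_n$, so $G_e\in\mathcal E_n\subseteq\mathcal E_{ell}$. By compactness, a subgroup of $G$ is elliptic in $S$ if and only if it is elliptic in every $S_n$, that is, if and only if it belongs to $\mathcal V$. ∎

**Corollary 5.1.** *Let $G$ be an open normal subgroup of a countably based pro-$p$ group $\Lambda$. Then some $\Lambda$-tree is a JSJ tree over finite groups for both $G$ and $\Lambda$.*

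*Proof.* Take the tree $S$ of Theorem 1.1. Its edge stabilizers in $\Lambda$ are finite, hence universally elliptic. Let $T$ be a $\Lambda$-tree with finite edge stabilizers and $v\in V(S)$. Then $G_v$ is elliptic in $T$, and the finite $p$-group $\Lambda_v/G_v$ fixes a vertex of the tree $T^{G_v}$. So $S$ dominates $T$. ∎

**Remark 5.2.** The subgroup $G$ has to be open in Theorem 1.1. Let $\Lambda=\mathbb Z_p\rtimes\mathbb Z_p$ be non-abelian and let $G$ be the normal factor. The group $G$ acts freely on its JSJ trees over the trivial group. A non-elliptic element has infinite order in the abelianization of some open subgroup containing it [Z, Proposition 2.7]. But $[U,U]$ is open in $G$ for every open $U\le\Lambda$, so $G$ is elliptic in every $\Lambda$-tree.

## 6 Examples

### 6.1 Groups without JSJ trees

In this subsection we prove Theorem 1.2. An *$\mathfrak X$-tree* is a tree with edge stabilizers in $\mathfrak X$.

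Suppose (2) holds and $K$ is a limit in $\mathrm{Sub}(G)$ of groups in $\mathfrak X$. Each $KU/U$ is a quotient of a group in $\mathfrak X$, so $K\in\mathfrak X$. Thus the subgroups of $G$ lying in $\mathfrak X$ form a continuous family, and Theorem 1.1 gives (1).

Suppose (2) fails. Then there is a group $L\notin\mathfrak X$ each of whose finite quotients is a quotient of a group in $\mathfrak X$. We construct a group $G$ with no JSJ tree over $\mathfrak X$.

**Step 1. The group $L$ as a limit.** Choose a decreasing base $(W_\delta)_{\delta\in D}$ of open normal subgroups of $L$, with repetitions allowed, indexed by a directed poset $D$ with no greatest element. Take $D=\mathbb N$ if $L$ is countably based. Choose finitely generated groups $M_\delta\in\mathfrak X$ with epimorphisms $M_\delta\to L/W_\delta$.

Embed $L$ diagonally in the first factor of $\prod L/W_\delta\times\prod M_\delta$. Let $L_\delta\cong M_\delta$ be the image of the following map from $M_\delta$ to this product: it is the identity in the coordinate $M_\delta$, the induced epimorphism in the coordinates $L/W_{\delta'}$ with $\delta'\le\delta$, and trivial elsewhere. On any finite set of coordinates, $L_\delta$ and $L$ have the same projection for all large $\delta$. So $L_\delta\to L$.

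Embed the whole product in the product $B$ of its finite quotients. Then $B$ is a direct product of finite $p$-groups, countably based if $D=\mathbb N$.

**Step 2. The group $G$.** Put $\kappa=|D|$ and let $I=\kappa^+$ be the successor cardinal. Choose a set $\Xi$ and maps $\nu_\xi:I\to D$ $(\xi\in\Xi)$ with the following property.

$(*)$ *For every $J\subseteq I$ with $|J|=\kappa$, the set $\nu_\xi(J)$ is cofinal in $D$ for more than $\kappa$ indices $\xi$.*

In general we may list every map $I\to D$ exactly $\kappa^+$ times. If $D=\mathbb N$, we take $\Xi=I=\omega_1$ and let $\nu_\xi$ be injective on $\{j\mid j<\xi\}$. Then every $\xi>\sup J$ works.

Put $A=B^\Xi$, and let $H_{j,\xi}$ be the copy of $L_{\nu_\xi(j)}$ in the factor indexed by $\xi$. For fixed $j$, each open subgroup of $A$ contains all but finitely many $H_{j,\xi}$.

Let $\Omega=\{0,1\}^I$ and $\Omega_j=\{x\in\Omega\mid x_j=0\}$. Write $x^j$ for $x$ with its $j$-th coordinate changed. Let $G$ be the pro-$p$ group with the following generators:

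* elements $a_x$, parametrized by the profinite space of pairs $(x,a)\in\Omega\times A$;
* elements $t_{j,\xi,x}$ with $x\in\Omega_j$, parametrized by the one-point compactification of $\bigsqcup_{(j,\xi)\in I\times\Xi}\Omega_j$, the point at infinity being sent to $1$.

The relations are
$$(ab)_x=a_xb_x,\qquad t_{j,\xi,x}\,h_{x^j}\,t_{j,\xi,x}^{-1}=h_x\qquad(a,b\in A,\ h\in H_{j,\xi}).$$
There is a homomorphism $G\to A$ with $a_x\mapsto a$ and $t_{j,\xi,x}\mapsto1$. So each $A_x=\{a_x\mid a\in A\}$ is a copy of $A$. If $D=\mathbb N$, the generating space has weight $\aleph_1$, and so does $G$.

The group $A_x$ is a limit of finite subgroups, so it is elliptic in every $G$-tree. It contains a copy of $L$, so it fixes no edge of an $\mathfrak X$-tree. Hence it fixes exactly one vertex in each $\mathfrak X$-tree.

**Step 3. Universally elliptic trees.** Fix $j\in I$ and let $\Sigma$ be the one-point compactification of $\Xi\times\Omega_j$. For $s=(\xi,x)$ let $H_s$ be the copy of $H_{j,\xi}$ in $A_x$, and put $H_\infty=1$. The map $s\mapsto H_s$ is continuous. Therefore
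$$Z_j=\{(s,gH_s)\mid s\in\Sigma,\ g\in G\}$$
is a profinite $G$-space: it is a continuous image of $\Sigma\times G$ in the product of $\Sigma$ with the space of closed subsets of $G$. Put $z_s=(s,H_s)$ and $z=z_\infty$.

Define $\theta_j:G\to F(Z_j)\rtimes G$ on the generators by
$$a_x\mapsto z^{x_j}a_xz^{-x_j},\qquad t_{i,\xi,x}\mapsto z^{x_j}t_{i,\xi,x}z^{-x_j}\ \ (i\ne j),\qquad t_{j,\xi,x}\mapsto z_{(\xi,x)}\,t_{j,\xi,x}\,z^{-1}.$$
This assignment is continuous, because $z_s\to z$ as $s\to\infty$. It respects the relations, because $H_s$ commutes with $z_s$. So $\theta_j$ is a homomorphic section.

The edge stabilizers of $T_j=T(\theta_j)$ are conjugate into the groups $H_s$, which belong to $\mathfrak X$ and lie in the groups $A_x$. So $T_j$ is a universally elliptic $\mathfrak X$-tree. The vertex of $T_j$ fixed by $A_x$ is $1$ if $x_j=0$ and $z$ if $x_j=1$.

Suppose now that $T$ is a JSJ tree of $G$ over $\mathfrak X$, and let $v_x$ be the vertex of $T$ fixed by $A_x$. The map $x\mapsto v_x$ has closed graph, so it is continuous. It is injective because $T$ dominates every $T_j$.

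**Step 4. A compact set of edges detects few coordinates.** For a compact set $C\subseteq E(T)$, let $I(C)$ be the set of $j\in I$ for which there exist $f\in C(V(T))$ and $x\in\Omega_j$ such that $df$ is supported in $C$ and $f(v_x)\ne f(v_{x^j})$. We claim that $|I(C)|<\kappa$.

Suppose $J\subseteq I(C)$ has cardinality $\kappa$. Fix $j\in J$, and choose witnesses $f$ and $x=x(j)$. The copy of $H_{j,\xi}$ in $A_x$ fixes both $v_x$ and $t_{j,\xi,x}v_{x^j}$. For all but finitely many $\xi$ we have
$$f(t_{j,\xi,x}v_{x^j})=f(v_{x^j})\ne f(v_x).$$
The fixed subtree of this copy is connected, so for these $\xi$ it contains an edge on which $df\neq0$. That edge lies in $C$.

As $j$ runs over $J$, at most $\kappa$ indices $\xi$ are excluded. By $(*)$ there is a single $\xi$ such that $\nu_\xi(J)$ is cofinal and, for every $j\in J$, the copy of $H_{j,\xi}$ in $A_{x(j)}$ fixes an edge $e_j\in C$.

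For each $\delta\in D$ choose $j(\delta)\in J$ with $\nu_\xi(j(\delta))\ge\delta$. The groups $H_{j(\delta),\xi}$ converge to the copy of $L$ in the factor $\xi$ of $A$. Along a subnet, $x(j(\delta))\to x$ and $e_{j(\delta)}\to e\in C$. Then the copy of $L$ in $A_x$ fixes the edge $e$. This contradicts $L\notin\mathfrak X$ and proves the claim.

**Step 5. The contradiction.** Since $x\mapsto v_x$ is an embedding, for each $i\in I$ there is $f_i\in C(V(T))$ with $f_i(v_x)=x_i$. Let $C_i$ be the support of $df_i$. It is a compact open set of edges.

Choose $j\in I$ with $j\ge\kappa$ lying outside $\bigcup_{i<\kappa}I(C_i)$. Then choose $i<\kappa$ outside $I(C_j)$. Thus $i\ne j$, $j\notin I(C_i)$ and $i\notin I(C_j)$.

The function $d(f_if_j)$ is supported in $C_i\cup C_j$. By (1) we can therefore write $f_if_j=g+h$, with $dg$ supported in $C_i$ and $dh$ supported in $C_j$. Then
$$x_ix_j=g(v_x)+h(v_x)\qquad(x\in\Omega),$$
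where the first summand does not depend on $x_j$ and the second does not depend on $x_i$. Take the alternating sum over the four values of $(x_i,x_j)$, keeping the other coordinates fixed. The left side gives $1$ and the right side gives $0$.

So $G$ has no JSJ tree over $\mathfrak X$, and Theorem 1.2 is proved. ∎

### 6.2 Finite extensions of free pro-$p$ groups

In this subsection we prove Theorem 1.3. A JSJ tree of a free pro-$p$ group $G$ over the trivial group dominates the Cayley graph, so $G$ acts freely on it. Thus we need $G\rtimes Q$ to have no action on a tree that restricts to a free action of $G$.

**Step 1. Reduction.** Let $P$ be maximal among the intersections of two distinct Sylow $p$-subgroups of $Q$, and put $Q_1=N_Q(P)$. A $p$-subgroup properly containing $P$ lies in a unique Sylow $p$-subgroup of $Q$. It follows that $Q_1/P$ has more than one Sylow $p$-subgroup, and that any two of them intersect trivially.

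Suppose $G_1$ is an example for $Q_1/P$. Let $G$ be the free pro-$p$ product of $[Q:Q_1]$ copies of $G_1$, with the induced action of $Q$. If $G\rtimes Q$ acts on a tree $T$ with $G$ acting freely, then $G_1\rtimes(Q_1/P)$ acts on the tree $T^P$ with $G_1$ acting freely, which is impossible.

So we may assume that the Sylow $p$-subgroups $P_1,\dots,P_m$ of $Q$, where $m\ge2$, intersect pairwise trivially. The group $Q$ permutes the indices by conjugation, and $P_i$ acts freely on the indices $j\ne i$.

**Step 2. The group $G$.** Let $Q$ act on $F(z_1,\dots,z_m)$ by permuting the basis, and let $F_0$ be the invariant subgroup generated by all $z_i^{-1}z_j$. For each $i$, the set $\{z_i^{-1}z_j\mid j\ne i\}$ is a basis of $F_0$ permuted freely by $P_i$. Hence $M=F_0/\Phi(F_0)$ is a projective $\mathbb F_pQ$-module.

Consider the equivariant epimorphism $\Phi(F_0)\to pF_0^{ab}/p^2F_0^{ab}\cong M$. We claim that the projection $F_0\to M$ lifts through it to an equivariant homomorphism
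$$\varepsilon:F_0\to\Phi(F_0).$$
Filter the kernel by invariant open normal subgroups of $\Phi(F_0)$ with central elementary abelian factors $N$. At each stage the lifts exist, since $F_0$ is free, and they form a principal homogeneous space under $\mathrm{Hom}(M,N)$. As $M$ is projective, $H^1(Q,\mathrm{Hom}(M,N))=0$, so some lift is equivariant. This proves the claim. Note that $\varepsilon(z_1^{-1}z_2)\ne1$.

Put $G=F_0\amalg\langle y\rangle$ with $\langle y\rangle\cong\mathbb Z_p$, and let $y_i=y\,\varepsilon(z_1^{-1}z_i)$. Extend the action of $Q$ to $G$ by ${}^qy=y_{q(1)}$. Then ${}^qy_i=y_{q(i)}$ for all $i$, so this is indeed an action. Write $C_i=C_G(P_i)$. We record three facts.

1. $C_i=\langle y_i\rangle$. Indeed, $P_i$ permutes the basis $\{y_i\}\cup\{z_i^{-1}z_j\mid j\neq i\}$ of $G$ and fixes only $y_i$. Its fixed subtree in the Cayley graph has vertex set $C_i$, is connected, and has all edges labelled by $y_i$.
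2. $y_1$ and $y_2$ have the same non-zero image in $H_1(G)=G/\Phi(G)$.
3. Every conjugate of $C_1$ meets $C_2$ trivially. Indeed, the retraction $G\to F_0$ killing $y$ is trivial on $C_1$ and injective on $C_2$.

**Step 3. The contradiction.** Suppose $G\rtimes Q$ acts on a tree $T$ with $G$ acting freely. Let $\Delta$ be a closed $G$-invariant subgraph of $T$, with space of components $\pi_0\Delta$. There is an exact sequence
$$0\to\mathbb F_p[[\Delta/V(\Delta),*]]\to\mathbb F_p[[V(\Delta)]]\to\mathbb F_p[[\pi_0\Delta]]\to0,$$
whose middle term is a free $\mathbb F_p[[G]]$-module. Taking coinvariants gives, naturally in $\Delta$,
$$H_1(\Delta/G)\cong H_1(G,\mathbb F_p[[\pi_0\Delta]]).\tag{2}$$
The left side is the subspace of $H_1(T/G)\cong H_1(G)$ consisting of the cycles supported in $\Delta/G$.

Put $\Delta_i=G\cdot T^{P_i}$. If $t$ and $gt$ both lie in $T^{P_i}$ for some $g\in G$, then $g\in C_i$, because $G$ acts freely. Since $T^{P_i}$ is a tree, it follows that $\pi_0\Delta_i=G/C_i$. By (2) and Shapiro's lemma, $H_1(\Delta_i/G)$ is the image of $H_1(C_i)$ in $H_1(G)$.

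By facts 1 and 2, some non-zero cycle is therefore supported both in $\Delta_1/G$ and in $\Delta_2/G$. Hence $H_1((\Delta_1\cap\Delta_2)/G)\ne0$.

On the other hand, $\pi_0(\Delta_1\cap\Delta_2)$ maps equivariantly to $G/C_1\times G/C_2$, on which $G$ acts freely by fact 3. So $G$ acts freely on $\pi_0(\Delta_1\cap\Delta_2)$, and (2) gives $H_1((\Delta_1\cap\Delta_2)/G)=0$. This contradiction proves Theorem 1.3. ∎
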